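\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\term}{terms}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\tr}{tr}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}^2}

\begin{document}

\title[Intersections of Loops and the Goldman Bracket of Powers]
{Intersections of loops and the Goldman bracket of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cahn and Chernov proved that the minimal intersection number $\#(\alpha_1,\alpha_2)$ of two distinct free homotopy classes on an oriented surface is the number of terms of their Andersen-Mattes-Reshetikhin bracket. We show that the coarser Goldman bracket already has this property when both classes are proper powers: $[\alpha_1^p,\alpha_2^q]$ has exactly $|pq|\,\#(\alpha_1,\alpha_2)$ terms whenever $|p|,|q|\geq 2$ and $\alpha_1^p\neq\alpha_2^q$. This range of exponents is optimal.

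For $\alpha_1=\alpha_2$ the formula holds for all distinct nonzero $p$ and $q$, which proves a conjecture of Chas and Kabiraj. We also show that every cancellation in the Goldman bracket comes from the reflection of a pair of pants covering the surface, and that the Turaev cobracket of every proper power counts self-intersections.
\end{abstract}

\maketitle

\section{Basic definitions and main results}

Let $F$ be a connected oriented surface and let $\widehat\pi$ be the set of free homotopy classes of loops on $F$. The class of a loop, or of an element $x\in\pi_1(F)$, is written $\langle x\rangle$, and $\langle x\rangle^p=\langle x^p\rangle$. For an element $\gamma$ of a free abelian group with a given basis, such as $\Z[\widehat\pi]$, the {\it number of terms} $\term(\gamma)$ is the sum of the absolute values of its coefficients.

The {\it minimal intersection number} $\#(\alpha_1,\alpha_2)$ is the least number of intersection points, counted with multiplicity, of a loop in $\alpha_1$ with a loop in $\alpha_2$. The {\it minimal self-intersection number} $\#(\alpha)$ is the least number of double points of a generic loop in $\alpha$.

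The Lie bracket $[\alpha_1,\alpha_2]\in\Z[\widehat\pi]$ of Goldman~\cite{Goldman} is a signed sum over intersection points, so $\term([\alpha_1,\alpha_2])\leq\#(\alpha_1,\alpha_2)$. Chas proved that equality holds if one class contains a simple loop~\cite{ChasMinimal}, and that it fails in general~\cite{ChasCombinatorial}. Cahn and Chernov~\cite{CahnChernov} restored the equality for all $\alpha_1\neq\alpha_2$ by passing to the Andersen-Mattes-Reshetikhin bracket~\cite{AMR}, whose terms are chord diagrams and retain more information. Chas and Gadgil~\cite{ChasGadgil} kept the Goldman bracket and passed to powers. They proved that $[\alpha_1^p,\alpha_2^q]$ has $pq\,\#(\alpha_1,\alpha_2)$ terms when the positive exponents are large enough, in terms of $\alpha_1$ and $\alpha_2$, and the geodesics in $\alpha_1^p$ and $\alpha_2^q$ have different lengths.

Our main result determines exactly which exponents work for all pairs of classes.

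\begin{mainthm}\label{main}
Let $\alpha_1,\alpha_2$ be free homotopy classes of loops on an oriented surface $F$. If $|p|,|q|\geq2$ and $\alpha_1^p\neq\alpha_2^q$, then
\begin{equation}\label{maineq}
\term([\alpha_1^p,\alpha_2^q])=|pq|\,\#(\alpha_1,\alpha_2).
\end{equation}
For every other pair of nonzero integers $p,q$, there are classes on a pair of pants with $\alpha_1^p\neq\alpha_2^q$ for which \eqref{maineq} fails.
\end{mainthm}

The equality is proved in Section~\ref{proofmain}, and the examples are in Section~\ref{example}. The condition $\alpha_1^p\neq\alpha_2^q$ is forced by skew symmetry. The case $p=q=2$ implies the theorem of Cahn and Chernov; see Section~\ref{AMRsection}.

When $\alpha_1=\alpha_2$, the exponents $\pm1$ are allowed as well.

\begin{mainthm}\label{self}
Let $\alpha$ be a nontrivial class on an oriented surface, and let $p\neq q$ be nonzero integers. Then $\term([\alpha^p,\alpha^q])=|pq|\,\#(\alpha,\alpha)$. Equivalently, if $n$ is the largest integer such that $\alpha$ is an $n$-th power, then
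$$\#(\alpha)=\frac1{2|pq|}\term([\alpha^p,\alpha^q])+n-1.$$
\end{mainthm}

This is \cite[Theorem 2]{CahnChernov} with the Goldman bracket in place of the Andersen-Mattes-Reshetikhin bracket. The case $n=p=1$, with $q=-1$ or $q\geq2$, is a conjecture of Chas and Kabiraj~\cite{ChasKabiraj}, based on computer experiments of Chas. Chas and Krongold~\cite{ChasKrongold} proved the formula on surfaces with boundary for $n=1$ and positive exponents, one of which is at least $3$.

In the next two theorems a {\it hyperbolic surface} is the interior of a compact oriented surface, with a complete hyperbolic metric without cusps. We write $\ell(\alpha)$ for the length of the closed geodesic in $\alpha$. For $q=1$, no lower bound on $|p|$ gives \eqref{maineq} for all classes, but there is an explicit bound in terms of lengths.

\begin{mainthm}\label{length}
Let $\alpha_1,\alpha_2$ be nontrivial classes on a hyperbolic surface. If $(|p|-1)\ell(\alpha_1)\geq\ell(\alpha_2)$, then $\term([\alpha_1^p,\alpha_2])=|p|\,\#(\alpha_1,\alpha_2)$. Consequently, any two classes on any oriented surface, distinct or not, satisfy
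$$\#(\alpha_1,\alpha_2)=\tfrac12\max\bigl\{\term([\alpha_1^2,\alpha_2]),\ \term([\alpha_1,\alpha_2^2])\bigr\}.$$
\end{mainthm}

These results rest on a description of all cancellations in the Goldman bracket. A hyperbolic pair of pants has a {\it reflection}, the isometry whose fixed set consists of the three seams. We call a class on it {\it symmetric} if the reflection takes it to its inverse. We write $a_1\cdot_Pa_2$ for the product of two loops at an intersection point $P$.

\begin{mainthm}\label{mirror}
Let $\alpha_1,\alpha_2$ be classes on a hyperbolic surface $F$. Then $\term([\alpha_1,\alpha_2])<\#(\alpha_1,\alpha_2)$ if and only if there are a covering $\Pi\to F$ by a pair of pants, closed geodesics $a_1,a_2$ on $\Pi$ that project to loops in $\alpha_1,\alpha_2$, and a transverse intersection point $P$ of $a_1$ and $a_2$, such that $\langle a_1\rangle$, $\langle a_2\rangle$ and $\langle a_1\cdot_Pa_2\rangle$ are symmetric. Any two cancelling terms come from such a point $P$ and its mirror image.
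\end{mainthm}

The method also applies to the cobracket $\Delta$ of Turaev~\cite{Turaev}.

\begin{mainthm}\label{cobracket}
Let $\alpha$ be a nontrivial class on an oriented surface that is not a proper power, and let $|p|\geq2$. Then $\term(\Delta(\alpha^p))=2p^2\,\#(\alpha)$.
\end{mainthm}

This is false for $p=1$~\cite{ChasCombinatorial}, where one needs a refinement such as that of Cahn~\cite{Cahn}. On surfaces with boundary, Chas and Krongold~\cite{ChasKrongoldCobracket} proved the formula for $p\geq4$ and showed that $\Delta(\alpha^3)=0$ forces $\alpha$ to be simple. For $p=2$ they gave computer evidence for the latter statement.

\begin{remark}
{\it Vanishing results and the origin of the methods.\/} Several earlier results say that not all terms of a bracket cancel, without counting the terms. Wakuda~\cite{Wakuda} proved that, for $p\geq2$, $[\alpha_1^p,\alpha_2]=0$ only if $\#(\alpha_1,\alpha_2)=0$ or $\alpha_2=\alpha_1^p$. For $\alpha$ not a proper power, the vanishing of $[\alpha,\alpha^q]$ with $q\geq2$ or $q=-1$ forces $\alpha$ to be simple~\cite{ChasKabiraj}; see also Alonso, Paternain, Peraza and Reisenberger~\cite{APPR} for $q=-1$. The results of~\cite{ChasGadgil} cover orbifolds, which we do not treat. An example there shows that Theorem~\ref{self} fails for the modular orbifold.

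The fact that equal terms have equal intersection angles is due to Kabiraj~\cite{Kabiraj}. Mirror image configurations of geodesics are compared in~\cite{ChasKabiraj} and~\cite{Wakuda}. Here we study the group generated by the reflections that arise. Lemma~\ref{DH} is a version of a theorem of Duncan and Howie~\cite{DuncanHowie}. We include a proof, which follows their use of orderings and the stackings of Louder and Wilton~\cite{LouderWilton}.
\end{remark}

\section{The Goldman Lie Algebra}\label{Goldmansection}

For loops $a_1\in\alpha_1$ and $a_2\in\alpha_2$ in general position, the Goldman bracket is
$$[\alpha_1,\alpha_2]=\sum_{P\in a_1\cap a_2}\sign(P)\,\langle a_1\cdot_Pa_2\rangle,$$
where $\sign(P)$ is the local intersection number of $a_1$ and $a_2$.

Let $F=\HH/G$ be a hyperbolic surface. Every $x\neq1$ in $G=\pi_1(F)$ has an oriented axis $A_x$ and a translation length $\ell(x)$. We say that $x$ and $y$ {\it cross} if their axes meet in exactly one point, and then $\sign(x,y)=\pm1$ is the sign of this intersection. Otherwise $\sign(x,y)=0$. Note that $\sign(x^{-1},y^{-1})=\sign(x,y)$. We write $\gp(\cdots)$ for the subgroup generated by given elements. An element of a free group is {\it primitive} if it belongs to a basis.

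Let $I(x,y)$ be the set of double cosets $\gp(x)\,g\,\gp(y)$ such that $x$ crosses $gyg^{-1}$. Then, see~\cite[Sections 2 and 3]{ChasGadgil},
\begin{equation}\label{axes}
\#(\langle x\rangle,\langle y\rangle)=|I(x,y)|,\qquad
[\langle x\rangle,\langle y\rangle]=\sum_{I(x,y)}\sign(x,gyg^{-1})\,\langle xgyg^{-1}\rangle.
\end{equation}
Each double coset in $I(x,y)$ splits into $|pq|$ double cosets in $I(x^p,y^q)$. Hence $\#(\alpha_1^p,\alpha_2^q)=|pq|\,\#(\alpha_1,\alpha_2)$.

We call $(x,y,x',y')$ a {\it cancelling quadruple} if $x'$ is conjugate to $x$ in $G$, $y'$ is conjugate to $y$ in $G$, and
$$xy=x'y',\qquad \sign(x,y)=-\sign(x',y')\neq0.$$
By \eqref{axes}, {\it $\term([\alpha_1,\alpha_2])<\#(\alpha_1,\alpha_2)$ if and only if there is a cancelling quadruple with $\langle x\rangle=\alpha_1$ and $\langle y\rangle=\alpha_2$.}

We use three standard facts; see~\cite{Beardon,GoldmanFricke}.

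{\it 1. Subgroups.} The centralizer of a nontrivial element of $G$ is infinite cyclic and equals the stabilizer of its axis. In particular $u^m$ and $u^n$ are not conjugate if $u\neq1$ and $m\neq n$. Every subgroup of $G$ is free or is the group of a closed orientable surface of genus at least two. So a subgroup whose first Betti number $b_1$ is at most $3$ is free.

{\it 2. Two-generator subgroups.} Noncommuting $u,v\in G$ form a basis of $K=\gp(u,v)$. If they cross, then $\HH/K$ is a one-holed torus, on which $u$ and $v$ are represented by simple closed geodesics that meet once. If their axes are disjoint, then $\HH/K$ is a pair of pants, and we call $K$ a {\it pants group}. An element of a pants group is {\it peripheral} if it represents a power of a boundary curve. A peripheral element crosses no element of $K$.

The number $\kappa(K)=\tr(uvu^{-1}v^{-1})-2$, computed in $SL_2(\R)$, does not depend on the basis. For a pants group,
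\begin{equation}\label{kappa}
\begin{split}
\kappa(K)&=4\sinh^2\frac{\ell(u)}2\,\sinh^2\frac{\ell(v)}2\,\sinh^2d\\
&=\tau_1^2+\tau_2^2+\tau_3^2+\tau_1\tau_2\tau_3-4>16.
\end{split}
\end{equation}
Here $d$ is the distance between $A_u$ and $A_v$, and $\tau_i=2\cosh(\ell_i/2)>2$, where $\ell_1,\ell_2,\ell_3$ are the lengths of the boundary geodesics. If $a,b,ab$ represent these geodesics, in this order, then $2\cosh(\ell(ab^{-1})/2)=\tau_1\tau_2+\tau_3$.

{\it 3. Reflection groups.} Let $W$ be a group generated by reflections of $\HH$ whose orientation preserving subgroup $W^+$ lies in $G$. The fixed lines of the reflections in $W$ are its {\it mirrors}. Distinct mirrors are disjoint, since $G$ is torsion free, and they cut $\HH$ into {\it chambers}. Each chamber is a fundamental domain. The group $W$ is the free product of the groups of order two generated by the reflections $s_i$ in the sides of one chamber, and every reflection in $W$ is conjugate to exactly one $s_i$. The surface $\HH/W^+$ is the double of a chamber. If a chamber has three sides, then $W^+$ is a pants group with boundary elements $s_1s_2,s_2s_3,s_1s_3$, and $W\setminus W^+$ induces the reflection of the pair of pants.

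If $u,v\in G$ have disjoint axes, the reflection $r$ in their common perpendicular conjugates each of them to its inverse. The group $W(u,v)=\gp(r,ru,rv)$ is then a group of this kind, with $W^+=\gp(u,v)$.

\section{The Andersen-Mattes-Reshetikhin Poisson Algebra}\label{AMRsection}

The Andersen-Mattes-Reshetikhin bracket of two classes $\alpha_1\neq\alpha_2$ is
$$\{\alpha_1,\alpha_2\}=\sum_{P\in a_1\cap a_2}\sign(P)\,a_1\bullet_Pa_2,$$
where $a_1\bullet_Pa_2$ is the chord diagram that joins the two loops by a chord at $P$. Such a diagram amounts to a pair $(x,y)$ of elements of $\pi_1(F)$ up to simultaneous conjugation, with $\langle x\rangle=\alpha_1$ and $\langle y\rangle=\alpha_2$~\cite[Section 4.1]{CahnChernov}.

The linear map $(x,y)\mapsto\langle x^2y^2\rangle$ takes $4\{\alpha_1,\alpha_2\}$ to $[\alpha_1^2,\alpha_2^2]$, and it does not increase the number of terms. Roots in $\pi_1(F)$ are unique, so $\alpha_1^2\neq\alpha_2^2$, and Theorem~\ref{main} gives
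$$4\,\#(\alpha_1,\alpha_2)=\term([\alpha_1^2,\alpha_2^2])\leq4\term(\{\alpha_1,\alpha_2\})\leq4\,\#(\alpha_1,\alpha_2).$$
This recovers \cite[Theorem 1]{CahnChernov}. It also shows that, for counting intersections, it suffices to retain from each chord diagram the single class $\langle x^2y^2\rangle$.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

{\bf We first reduce to nontrivial classes on a hyperbolic surface.} If a class is trivial, or if $F$ is a sphere, a disk or an annulus, both sides of \eqref{maineq} vanish. On the torus, all intersections of two straight loops have the same sign, so nothing cancels.

If $F$ is not compact, choose loops realizing $\#(\alpha_1,\alpha_2)$. Take a compact connected subsurface that contains them, a homotopy between them if $\alpha_1=\alpha_2$, and the finitely many homotopies that identify equal terms of the bracket. Passing to this subsurface preserves the hypotheses and both sides of \eqref{maineq}. Finally, the interior of a compact surface with $\chi<0$ can be made a hyperbolic surface.

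From now on $F=\HH/G$. We have to show that there is no cancelling quadruple in which $x$ and $y$ are nonconjugate proper powers.

\subsection{Cancelling terms and pairs of pants}

The equation $xy=hxh^{-1}gyg^{-1}$ is the relation of a surface group of genus two. In the next lemma, $j$ plays the part of the hyperelliptic involution.

\begin{lem}\label{six}
Let $x,y,g,h\in G$, where $x$ and $y$ do not commute. Put $x'=hxh^{-1}$, $y'=gyg^{-1}$ and $z=xy$. Suppose that $z=x'y'$, and that an isometry $j$ of $\HH$ satisfies
$$jxj^{-1}=x'^{-1},\qquad jyj^{-1}=y'^{-1}.$$
Then $\rho_1=h^{-1}j$, $\rho_2=g^{-1}j$ and $\rho_3=y'^{-1}j$ conjugate $x$, $y$ and $z$, respectively, to their inverses. The six isometries
\begin{equation}\label{sixeq}
\rho_1,\quad\rho_1x,\quad\rho_2,\quad\rho_2y,\quad\rho_3,\quad\rho_3z
\end{equation}
are reflections if $j$ reverses orientation, and half-turns otherwise. The products of an even number of them form the group $H=\gp(x,y,g,h)$.
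\end{lem}

\begin{proof}
The first claim is immediate for $x$ and $y$, and
$$\rho_3z\rho_3^{-1}=y'^{-1}(x'^{-1}y'^{-1})y'=z^{-1}.$$
So each isometry in \eqref{sixeq} reverses an axis. It is therefore a reflection or a half-turn, according to its effect on orientation.

Since $\rho_1x=x^{-1}\rho_1$, and similarly for $y$ and $z$, all six involutions lie in the coset $Hj$. So the product of any two of them lies in $Hjj^{-1}H=H$. Conversely, $x$ and $y$ are even products. As $\rho_3=jy$, so are $h=\rho_3y^{-1}\rho_1$ and $g=\rho_3y^{-1}\rho_2$.
\end{proof}

\begin{prop}\label{pants}
Let $(x,y,x',y')$ be a cancelling quadruple, with $x'=hxh^{-1}$ and $y'=gyg^{-1}$. Then $H=\gp(x,y,g,h)$ is a pants group, and $H=W^+$ for a reflection group $W$ whose chambers have three sides. Each of $x$, $y$, $xy$ is conjugated to its inverse by a reflection in $W$. Moreover $x'=jx^{-1}j^{-1}$ and $y'=jy^{-1}j^{-1}$ for some $j\in W\setminus H$.
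\end{prop}

\begin{proof}
The angle $\theta\in(0,\pi)$ between the oriented axes of $x$ and $y$ satisfies
$$\cosh\frac{\ell(xy)}2=\cosh\frac{\ell(x)}2\cosh\frac{\ell(y)}2+\sinh\frac{\ell(x)}2\sinh\frac{\ell(y)}2\cos\theta$$
by~\cite[Theorem 7.38.6]{Beardon}. So the axes of $x'$ and $y'$ meet at the same angle, and hence so do those of $x'^{-1}$ and $y'^{-1}$. Thus there is an isometry $j$ as in Lemma~\ref{six}. It reverses orientation, because $\sign(x'^{-1},y'^{-1})=-\sign(x,y)$.

Let $W$ be generated by the six reflections \eqref{sixeq}. Then $W^+=H$ and $j\in W\setminus H$. By Fact 3, the abelianization of $W$ is a vector space over $\Z/2$ with one basis vector for each side of a chamber, and every reflection maps to a basis vector. Each basis vector occurs among the images of the six reflections, since they generate $W$. It occurs an even number of times, since
$$\rho_1(\rho_1x)\,\rho_2(\rho_2y)=xy=\rho_3(\rho_3z).$$
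So a chamber has at most three sides. It has exactly three, because $H$ is not cyclic.
\end{proof}

We will need to recognize peripheral elements.

\begin{lem}\label{peripheral}
Let $u,v\in G$ have disjoint axes, and let $m,n$ be nonzero integers. Suppose that $\ell(u)=\ell(v)$, or that $\ell(u)\geq\ell(v)$ and $|m|\geq2$. Then $v^n$ is peripheral in $\gp(u^m,v^n)$.
\end{lem}

\begin{proof}
Let $M_0=N_0$ be the common perpendicular of the axes. For $i\in\Z$, let $M_i$ be the perpendicular to $A_u$ at signed distance $i\ell(u)/2$ from $M_0$. Let $N_i$ be the perpendicular to $A_v$ at signed distance $i\ell(v)/2$ from $N_0$. These lines are mirrors of $W(u,v)$, so any two of them are equal or disjoint.

We claim that $M_m$ misses $A_v$. Suppose first that $|m|\geq2$, and let $d$ be the distance between the axes. By the formula for a quadrilateral with three right angles, the perpendicular to $A_u$ at distance $s$ from $M_0$ meets $A_v$ only if $\sinh s\,\sinh d<1$. But \eqref{kappa} gives
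$$\sinh\frac{|m|\ell(u)}2\,\sinh d\geq\sinh\ell(u)\,\sinh d>\sinh\frac{\ell(u)}2\,\sinh\frac{\ell(v)}2\,\sinh d>2.$$

Now suppose that $\ell(u)=\ell(v)$. The reflection in the line $L$ midway between the axes exchanges them, and takes $M_m$ to $N_m$ or $N_{-m}$. If $M_m$ met $A_v$, it would meet $L$, and hence it would meet its own image. The two mirrors would then coincide and give a second common perpendicular of the axes. This is impossible, and the claim follows.

By the claim, $M_m$ differs from every $N_i$. So it lies in the strip between $N_{kn}$ and $N_{(k+1)n}$ for some $k$. It does not separate these two lines, because $A_v$ joins them. Thus the three lines bound a common region. The reflections in them generate $W(u^m,v^n)$, so this region is a chamber of that group. Since $v^n$ is the product of the reflections in two of its sides, $v^n$ is peripheral.
\end{proof}

\subsection{Surfaces bounded by powers of one element}

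A simple closed curve on a surface is {\it essential} if it does not bound a disk. Boundary components carry the induced orientation.

\begin{lem}\label{DH}
Let $\Phi$ be a finitely generated free group, and let $u\in\Phi$ be nontrivial and not a proper power. Let $S$ be a compact connected oriented surface with boundary components $\partial_1,\dots,\partial_k$, $k\geq1$. Let $\varphi:\pi_1(S)\to\Phi$ be a homomorphism that sends each $\partial_i$ to a conjugate of $u^{n_i}$, with $n_i\neq0$. If $\sum_i|n_i|>-\chi(S)$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] An essential simple closed curve lies in $\ker\varphi$.
\item[(b)] There is an embedded arc joining two different components $\partial_i$ and $\partial_{i'}$, such that these two loops, based at a common point along the arc, have commuting images.
\end{enumerate}
\end{lem}

In case (b) the two images are $v^{n_i}$ and $v^{n_{i'}}$ for a single conjugate $v$ of $u$.

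\begin{proof}
Assume that both (a) and (b) fail. Realize $\varphi$ by a map $f$ from $S$ to a wedge of circles, such that $f$ reads a cyclically reduced word on each $\partial_i$ and is transverse to the midpoints of the edges. The preimage of the midpoints consists of arcs and circles. The circles lie in $\ker\varphi$, so they bound disks, and we remove them by a homotopy relative to $\partial S$.

Cut $S$ along the arcs. Each piece has trivial image in $\Phi$. A piece that is not a disk would contain a curve that is essential in $S$, so all pieces are disks. If the disk $D$ contains $d_D$ segments of $\partial S$, then $\sum_Dd_D$ is twice the number of arcs. Hence
\begin{equation}\label{euler}
\sum_D(d_D-2)=-2\chi(S).
\end{equation}

Lift $f$ to a map from the universal cover $\widetilde S$ to the Cayley tree of $\Phi$. Each boundary line of $\widetilde S$ maps homeomorphically onto the axis of a unique conjugate of $u$, which we call its {\it label}. The two ends of a lifted arc lie on lines that run over the same edge of the tree. Since $S$ is oriented, they run over it in opposite directions. If the two labels were equal, the corresponding exponents $n_i$ would have opposite signs, and the arc would satisfy (b). So the two labels are different.

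Fix a total order on $\Phi$ that is invariant under left and right multiplication; free groups have such orders. Mark the end of each lifted arc that has the larger label by $+$, and the other end by $-$. The order is invariant under conjugation, so the marking descends to $S$. We count the changes of sign along $\partial S$.

An edge of the tree lies on the axes of only finitely many conjugates of $u$. Choose an edge on one such axis, take the largest conjugate whose axis contains it, and translate. This gives an edge on the axis of $u$ for which $u$ is the largest such conjugate. The translates of this edge by powers of $u$ have the same property. On a line labelled $u$, the arc ends over these edges are marked $+$. The smallest conjugate similarly gives a periodic family of ends marked $-$. Therefore the sign changes at least $2|n_i|$ times around $\partial_i$.

Each change takes place along a boundary segment of some disk $D$. In a lift of $D$, cyclically adjacent segments have different labels. A segment with the largest label has both ends marked $+$, and a segment with the smallest label has both ends marked $-$. So $D$ accounts for at most $d_D-2$ changes. By \eqref{euler} we get $2\sum_i|n_i|\leq-2\chi(S)$, contrary to the hypothesis.
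\end{proof}

\begin{prop}\label{onepower}
Let $x,y\in G$ be noncommuting, and let $x$ be a proper power in $G$. Suppose that $xy=x'y'$, where $x'$ is conjugate to $x$ in $G$ and $y'=gyg^{-1}$ with $g\in G$. Then $K=\gp(x,y,g)$ is free of rank two, $x$ is primitive in $K$, and $x'$ is conjugate to $x$ in $K$.
\end{prop}

\begin{proof}
Write $x=u^p$, where $p\geq2$ and $u$ is not a proper power in $G$, and write $x'=hxh^{-1}$.

The group $\Phi=\gp(u,y,g,h)$ is free. Otherwise it is a surface group of genus two, and $u,y,g,h$ give a basis of $H_1(\Phi)$. Then $H=\gp(x,y,g,h)$ maps onto a subgroup of index $p$ in $H_1(\Phi)$, so $H\neq\Phi$ and $b_1(H)=4$. Proper subgroups of finite index in $\Phi$ have $b_1\geq6$. Hence $H$ is free of rank four, with basis $x,y,g,h$. This contradicts $xy=x'y'$.

The relation $x'^{-1}x=gyg^{-1}y^{-1}$ defines a homomorphism $\varphi:\pi_1(S)\to\Phi$ with image $K$, where $S$ is a torus with two holes. Its boundary loops go to $x$ and $x'^{-1}$. Since $2p>2=-\chi(S)$, Lemma~\ref{DH} applies.

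We claim that (b) holds. Indeed, a curve $\gamma$ as in (a) is not parallel to the boundary, so it is nonseparating or cuts off a one-holed torus. After cutting along $\gamma$, the component containing $\partial S$ is a sphere with holes, and all its holes other than the two components of $\partial S$ are copies of $\gamma$. This component therefore has cyclic image. So any embedded arc in it joining the two components of $\partial S$ satisfies (b).

A neighborhood of the union of $\partial S$ and an arc as in (b) is a pair of pants. Two of its boundary loops map to $v^p$ and $v^{-p}$, so the third maps to $1$. The complementary one-holed torus then has abelian image, which is a cyclic group $\gp(t)$. By van Kampen's theorem $K=\gp(v^p,t)$, and $v^p$ is conjugate in $K$ to both $x$ and $x'$. Since $K$ is not abelian, $v^p$ and $t$ form a basis.
\end{proof}

Taking inverses in $xy=x'y'$ shows that the proposition also holds with the roles of $x$ and $y$ exchanged.

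\subsection{The case where $\alpha_1$ and $\alpha_2$ contain powers of the same loop}

In this case we do not need the classes to be proper powers.

\begin{prop}\label{sameroot}
Let $u\in G$, and let $m\neq n$ be nonzero integers. There is no cancelling quadruple in which $x=u^m$ and $y$ is conjugate to $u^n$.
\end{prop}

\begin{proof}
Suppose that there is one. We may assume that $u$ is not a proper power. Write $y=wu^nw^{-1}$, and let $H$ be as in Proposition~\ref{pants}. As $H$ has rank two and contains $u^m$, the group $\Phi=\gp(H,u,w)$ has $b_1\leq3$. So $\Phi$ is free.

The relation $xyy'^{-1}x'^{-1}=1$ defines $\varphi:\pi_1(S)\to\Phi$, where $S$ is a sphere with four holes. The boundary loops go to $x,y,y'^{-1},x'^{-1}$, which are conjugate in $\Phi$ to $u^m,u^n,u^{-n},u^{-m}$. The image $K=\gp(x,y,x',y')$ is not abelian.

{\bf Some essential simple closed curve lies in $\ker\varphi$.} Suppose not. Since $4>-\chi(S)$, Lemma~\ref{DH} gives an arc as in (b). A neighborhood of this arc and of the two boundary components it joins is a pair of pants $S_1$ with abelian image. Its third boundary curve $\gamma$ maps to a power of a conjugate of $u$, and this power is nontrivial by assumption.

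Lemma~\ref{DH} now applies to the complementary pair of pants $S_2$, since $3>-\chi(S_2)$. Case (a) is excluded, and case (b) says that $S_2$ has abelian image. So both images centralize $\varphi(\gamma)\neq1$. Then $K$ is abelian, a contradiction.

The curve just found is not parallel to the boundary. So it cuts $S$ into two pairs of pants, each with cyclic image. Thus $K$ has a basis $a,b$ such that $x,y,y'^{-1},x'^{-1}$ are conjugate in $K$ to $a,a^{-1},b,b^{-1}$ in some order. Both $a$ and $b$ are powers of conjugates of $u$.

{\bf Suppose that the axes of $a$ and $b$ are disjoint.} By Lemma~\ref{peripheral}, in the case of equal lengths, both $a$ and $b$ are peripheral in $K$. So $x$ is peripheral and cannot cross $y$.

{\bf Suppose that $a$ and $b$ cross.} They are represented by simple closed geodesics on the one-holed torus $\HH/K$ that meet once. Rename the basis so that $x$ is conjugate to $a$ in $K$. Since $x$ crosses $y$ and $a$ is simple, $y$ is not conjugate to $a^{-1}$ in $K$. So we may assume that $y$ is conjugate to $b$ in $K$. Then $x',y'$ are conjugate in $K$ to $a,b$ in some order. As $m\neq n$, the elements $x'$ and $y$ are not conjugate even in $G$. Hence $x'$ is conjugate to $a$ and $y'$ to $b$.

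Both $A_x\cap A_y$ and $A_{x'}\cap A_{y'}$ now project to the unique intersection point of the two geodesics. So $\sign(x,y)=\sign(a,b)=\sign(x',y')$, a contradiction.
\end{proof}

\subsection{The case where $\alpha_1$ and $\alpha_2$ do not contain powers of the same loop}

We use two classical results on free groups.

{\it Baumslag and Steinberg~\cite{BaumslagSteinberg}. Let $w$ be an element of a free group of rank two that is neither primitive nor a proper power. If elements $u,t,v$ of a free group satisfy $w(u,t)=v^q$ with $q\geq2$, then $\gp(u,t,v)$ is cyclic.}

{\it Cohen, Metzler and Zimmermann~\cite{CMZ}. Suppose that $u^{m_1}t^{n_1}\cdots u^{m_k}t^{n_k}$, with $k\geq1$ and all exponents nonzero, is primitive in the free group on $u,t$. Then the exponents of one letter are all $1$ or all $-1$, and any two exponents of the other letter differ by at most one.}

Suppose that $(x,y,x',y')$ is a cancelling quadruple in which $x$ and $y$ are proper powers in $G$, and $y$ is not conjugate to $x^{\pm1}$. Write $x=u^p$ and $y=v^q$ with $p,q\geq2$.

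{\bf First we find a pants group in which both $x$ and $y$ are primitive.} The elements $g$ with $y'=gyg^{-1}$ form a coset of the centralizer of $y$, and this centralizer contains $\gp(y)$ with finite index. So there are only finitely many groups $K_g=\gp(x,y,g)$. Let $K=K_g$ be one that is minimal under inclusion.

By Proposition~\ref{onepower}, $x$ is primitive in $K$, and $x'=hxh^{-1}$ for some $h\in K$. Thus $K=\gp(x,y,g,h)$, which is a pants group by Proposition~\ref{pants}. Now apply Proposition~\ref{onepower} with the roles exchanged. It shows that $y$ is primitive in $K'=\gp(x,y,h)$, and that $y'=g_1yg_1^{-1}$ for some $g_1\in K'$. Then $K_{g_1}\subset K'\subset K$, so $K'=K$ by minimality.

{\bf Next we show that $K$ has a basis $x,y_1$ with $y_1$ conjugate to $y$ in $K$.} Let $x,t$ be a basis of $K$. There is nothing to prove if $y$ is conjugate in $K$ to $t^{\pm1}$. Otherwise, $y$ is conjugate in $K$ to a word
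$$x^{m_1}t^{n_1}\cdots x^{m_k}t^{n_k}=u^{pm_1}t^{n_1}\cdots u^{pm_k}t^{n_k},$$
with $k\geq1$ and all exponents nonzero.

The elements $u,t$ form a basis of $K_1=\gp(u,t)$. If $y$ were a proper power in $K_1$, the cyclic sequence of pairs $(pm_i,n_i)$ would have a period smaller than $k$. Then $y$ would be a proper power in $K$, where it is primitive. So $y$ is not a proper power in $K_1$. The group $\gp(u,t,v)$ is free by Fact 1, and it is not cyclic. By the theorem of Baumslag and Steinberg, $y$ is primitive in $K_1$.

All exponents of $u$ are nonzero multiples of $p\geq2$. By the theorem of Cohen, Metzler and Zimmermann, the $n_i$ all equal one number $\epsilon=\pm1$, and the $m_i$ are all equal. Since $y$ is not a proper power in $K$, we have $k=1$. So we can take $y_1=x^{m_1}t^\epsilon$.

{\bf Finally we obtain a contradiction.} Write $y_1=v_1^q$. Since $K=\gp(u^p,v_1^q)$ is a pants group, the axes of $u$ and $v_1$ are disjoint. As $p,q\geq2$, Lemma~\ref{peripheral} applies whichever of $u$ and $v_1$ has the larger translation length. It shows that $x$ or $y_1$ is peripheral in $K$. So $x$ or $y$ is peripheral, and they cannot cross.

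Together with Proposition~\ref{sameroot}, this proves \eqref{maineq}. \qed

\section{Proofs of Theorems~\ref{self}, \ref{length} and~\ref{mirror}}

The reduction at the start of Section~\ref{proofmain} applies here too, so we assume that $F$ is hyperbolic.

\begin{proof}[Proof of Theorem~\ref{self}]
By Proposition~\ref{sameroot}, $[\alpha^p,\alpha^q]$ has $\#(\alpha^p,\alpha^q)=|pq|\,\#(\alpha,\alpha)$ terms. The second formula follows from the identity $\#(\alpha,\alpha)=2(\#(\alpha)-n+1)$; see~\cite[Sections 1 and 5]{CahnChernov} and~\cite{HassScott}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
Replacing $\alpha_1$ by its inverse if necessary, we may assume that $p\geq2$. Let $(x,y,x',y')$ be a cancelling quadruple with $x=u^p$. We must show that $\ell(y)>(p-1)\ell(u)$.

By Propositions~\ref{onepower} and~\ref{pants}, $y$ lies in a pants group $K=W^+$ with a basis $x,t$, and a reflection $\rho\in W$ conjugates $y$ to $y^{-1}$. The group $\gp(u,t)$ is also a pants group, since $A_u=A_x$. Applying \eqref{kappa} to both groups gives
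\begin{equation}\label{lower}
\kappa(K)=\frac{\sinh^2(p\ell(u)/2)}{\sinh^2(\ell(u)/2)}\,\kappa(\gp(u,t))>16\,e^{(p-1)\ell(u)}.
\end{equation}

The mirrors of $\rho$ and $\rho y$ are perpendicular to $A_y$, and they cut out of it a segment of length $\ell(y)/2$. Let $L_0,\dots,L_k$ be the mirrors of $W$ that meet this closed segment, in order. Say that a mirror has {\it type} $i$ if its reflection is conjugate to $s_i$, where $i=1,2,3$. Consecutive mirrors in the list are different sides of one chamber, so their types differ.

If only two types occurred, then all the reflections in $L_0,\dots,L_k$ would lie in the dihedral group generated by the first two, and $y$ would be peripheral. This is impossible, since $y$ crosses $x$. So some three consecutive mirrors have three different types. After conjugating and renumbering, their reflections are $s_1$, $s_2$ and $s_2s_3s_2$.

The product $s_1\cdot s_2s_3s_2$ translates by twice the distance between the two outer mirrors, hence by at most $\ell(y)$. It equals $ab^{-1}$, where $a=s_1s_2$, $b=s_2s_3$ and $ab=s_1s_3$ are the boundary elements. By Fact 2,
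$$4e^{\ell(y)}>4\cosh^2\frac{\ell(y)}2\geq(\tau_1\tau_2+\tau_3)^2>\kappa(K),$$
where the last step uses $\tau_1^2\tau_2^2\geq\tau_1^2+\tau_2^2$. Together with \eqref{lower}, this gives $\ell(y)>(p-1)\ell(u)$.

For the last statement of the theorem, both brackets have at most $2\,\#(\alpha_1,\alpha_2)$ terms. By the first statement with $p=2$, equality holds for the bracket in which the longer class is squared, and for both brackets if the lengths agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mirror}]
Two cancelling terms give a cancelling quadruple. Take $H$ from Proposition~\ref{pants} and put $\Pi=\HH/H$. Let $a_1,a_2$ be the geodesics of $x,y$ on $\Pi$, and let $P$ be the image of $A_x\cap A_y$. The proposition says that the three classes are symmetric, and that $A_{x'}\cap A_{y'}$ projects to the mirror image of $P$.

Conversely, the data in the theorem give a pants group $H\subset G$ and crossing elements $x,y\in H$ such that $x$, $y$ and $xy$ are symmetric. Let $j$ be a lift to $\HH$ of the reflection of $\Pi$. Put $x'=jx^{-1}j^{-1}$ and $y'=jy^{-1}j^{-1}$. Then $x'$, $y'$ and $y'x'=j(xy)^{-1}j^{-1}$ are conjugate in $H$ to $x$, $y$ and $xy$, respectively. Moreover $\sign(x',y')=-\sign(x,y)$. So the terms of \eqref{axes} given by $(x,y)$ and $(x',y')$ cancel.
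\end{proof}

\section{Proof of Theorem~\ref{cobracket}}

If $F$ is an annulus or a torus, then $\alpha$ is simple and both sides vanish. Noncompact surfaces are handled as in Section~\ref{proofmain}, by passing to a compact subsurface that contains a loop realizing $\#(\alpha)$ and the homotopies that identify or contract the loops in the terms. So let $F$ be hyperbolic.

The closed geodesic in $\alpha^p$ has $2p^2\,\#(\alpha)$ ordered pairs of branches that meet transversally. Each pair splits it into two based loops $x$ and $y$, and the two branches lift to the axes of $xy$ and $yx$. The cobracket $\Delta(\alpha^p)$ is the sum of the terms $\sign(xy,yx)\,\langle x\rangle\otimes\langle y\rangle$ over these pairs; see~\cite[Section 3]{ChasKabirajCobracket}.

Suppose that two terms cancel. Then there are $x'=h_0xh_0^{-1}$ and $y'=g_0yg_0^{-1}$ such that $z=xy=x'y'$ is a proper power and
\begin{equation}\label{cosign}
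\sign(xy,yx)=-\sign(x'y',y'x')\neq0.
\end{equation}

{\bf First we adjust the conjugating elements.} With $k=g_0^{-1}h_0$ we have
$$z^{-1}x=(g_0^{-1}z^{-1}g_0)(kxk^{-1}).$$
By Proposition~\ref{onepower}, $z$ is primitive in the rank two group $K=\gp(z,x,k)$, and $g_0^{-1}zg_0=g^{-1}zg$ for some $g\in K$. Conjugate $x'$ and $y'$ by $gg_0^{-1}$, which commutes with $z$. We now have $y'=gyg^{-1}$ and $x'=hxh^{-1}$ with $h=gk$, and $K=\gp(x,y,g,h)$.

The element $z$ is primitive both in $K$ and in $\gp(x,y)$, and it crosses its conjugate $yx$. Primitive elements of a one-holed torus group are simple. So both groups are pants groups.

{\bf Now we apply Lemma~\ref{six}.} Lift the free group $K$ to $SL_2(\R)$. The irreducible pairs $(x,y)$ and $(x',y')$ have the same traces $\tr x$, $\tr y$ and $\tr xy$. They are therefore conjugate by an isometry $\sigma$ of $\HH$~\cite{GoldmanFricke}, which reverses orientation by \eqref{cosign}. Let $r$ be the reflection in the common perpendicular of $A_x$ and $A_y$. Then $j=\sigma r$ preserves orientation and satisfies the hypothesis of Lemma~\ref{six}.

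So $K$ is generated by the products $\rho_1\rho$, where $\rho$ runs over the half-turns \eqref{sixeq}. Conjugation by $\rho_1$ inverts each of these products. Thus $\rho_1$ induces an orientation preserving isometry of the pair of pants $\HH/K$ that acts as $-1$ on first homology. But such an isometry permutes the three oriented boundary classes, and none of them is the negative of another or of itself. This contradiction proves the theorem. \qed

\section{Cancellation When One Exponent Is $\pm1$}\label{example}

We now prove the last statement of Theorem~\ref{main}. Let $F$ be the pair of pants obtained by thickening a planar wedge of two circles $a,b$, whose half-edges occur in the cyclic order $a,b,b^{-1},a^{-1}$. Its boundary curves are $a$, $b$ and $ab^{-1}$. For $N\geq1$ put
$$\alpha=\langle ab\rangle,\qquad\beta_N=\langle(ab)^Nb\rangle.$$
Homology shows that $\beta_N$ is not a power of $\alpha$. The pair $\alpha,\beta_1$ is, up to notation, the example of Chas~\cite{ChasCombinatorial} that is computed in~\cite[Section 6]{CahnChernov}.

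\begin{prop}\label{sharp}
If $1\leq p\leq N$, then $\term([\alpha^p,\beta_N])<p\,\#(\alpha,\beta_N)$.
\end{prop}

\begin{proof}
Put $u=ab$, $k=N-p$ and $t=u^kb$, and let
$$x=u^p,\qquad y=t^2xt^{-1},\qquad y'=t^{-1}xt^2.$$
Both $y$ and $y'$ are conjugate to $tx$, so they represent $\beta_N$. The words $xy=xt^2xt^{-1}$ and $xy'=xt^{-1}xt^2$ are cyclic permutations of each other.

The elements $u,t$ form a basis of the pants group $\pi_1(F)$, so their axes are disjoint. The reflection $r$ in their common perpendicular satisfies $rx^{-1}r=x$ and $ry^{-1}r=y'$. Hence $\sign(x,y')=-\sign(x,y)$.

It remains to check that $x$ crosses $y$. Conjugation by $u^{-k}$ fixes $x$ and takes $y$ to
$$y_1=b\,(ab)^k\,b\,(ab)^{p-1}a.$$
View the endpoints of axes as infinite reduced words. The endpoints of $A_x$ begin with $a$ and $b^{-1}$, and those of $A_{y_1}$ begin with $b$ and $a^{-1}$. These two pairs alternate in the cyclic order $a,b,b^{-1},a^{-1}$. So the axes cross, and the terms $\langle xy\rangle$ and $\langle xy'\rangle$ cancel.
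\end{proof}

Inverting either class and exchanging the two classes gives a counterexample to \eqref{maineq} for every pair of nonzero exponents with $|p|=1$ or $|q|=1$. This completes the proof of Theorem~\ref{main}.

The same family shows that the bound in Theorem~\ref{length} is nearly attained. The geodesic in $\alpha$ is a figure eight with lobes $a$ and $b$, so $\ell(\beta_N)<(N+1)\ell(\alpha)$ in every hyperbolic metric. Thus $[\alpha^p,\beta_N]$ has no cancellation for $p\geq N+2$, while it does have cancellation for every $p$ from $1$ to $N$.

\end{document}
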